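\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title[Quadratic lower bounds for meander diagrams]{Meander diagrams of knots: quadratic lower bounds for the number of crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\begin{abstract}
Every knot has a semi-meander diagram, that is, a diagram made of two simple arcs. We give the first superlinear lower bounds on the size of such diagrams. We construct hyperbolic alternating knots of crossing number~$c$ whose smallest semi-meander and meander diagrams have $\Theta(c^2)$ crossings. We also prove a quadratic lower bound for satellites of connected sums of figure-eight knots. It applies to all diagrams made of fewer than $2p$ simple arcs, where $p$ is the winding number. The threshold is sharp: for cables, $2p$ arcs allow linearly many crossings, while $2p-1$ arcs require quadratically many.
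\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the number of crossings that a knot diagram must have if it is made of a few simple arcs. Let $\cro_k(K)$ be the least number of crossings in a diagram of a knot~$K$ made of $k$ simple arcs, and let $\cro(K)$ be the crossing number. The invariant $\cro_2$ is known as the \emph{semi-meander crossing number} or the \emph{straight number}. We address three questions.
\begin{itemize}
\item[(Q1)] Is $\cro_2(K)$ bounded by a linear function of $\cro(K)$?
\item[(Q2)] Does passing to a satellite make $\cro_2$ disproportionately large?
\item[(Q3)] How much can $\cro_k(K)$ exceed $\cro_{k+1}(K)$?
\end{itemize}

The finiteness of $\cro_2(K)$ goes back to G.~Hotz~\cite{Hot60}; see also~\cite{Oza07,AST11}. S.~Jablan and L.~Radovi\'c~\cite{RJ15} asked whether every knot has a meander diagram. Yu.~Belousov and A.~Malyutin~\cite{BM20} survey the proofs that it does and extend the result to spatial graphs. C.~Even-Zohar, J.~Hass, N.~Linial, and T.~Nowik~\cite{EHLN19} show that the much more special potholder diagrams suffice. These constructions may add a very large number of crossings. N.~Owad~\cite[Question~3.3]{Owa18a} asked how large $\cro_2(K)$ can be in terms of $\cro(K)$, and he expected satellites to be among the worst cases. Belousov proved that $\cro_2(K)\le 0.31\cdot1.558^{\cro(K)}$ when $\cro(K)>10$ (see~\cite{Bel23}) and that
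\begin{equation}\label{eq:bel}
\cro_k(K)\le \cro_{k+1}(K)+\frac{\cro_{k+1}(K)^2}{2(k+1)^2}
\end{equation}
(see~\cite{Bel18}). Much less is known in the other direction. Owad~\cite{Owa18b} found infinite families of alternating knots with $\cro_2(K)\ge\cro(K)+1$ by examining their minimal diagrams, and he computed examples with $\cro_2(K)=\cro(K)+2$. To our knowledge, it has been open whether $\cro_2(K)/\cro(K)$ is bounded.

We answer (Q1) negatively and (Q2) positively. For (Q3), we show that the exponent~$2$ in~\eqref{eq:bel} is optimal for every odd $k\ge3$. We do not decide whether $\cro_2$ has a polynomial upper bound in terms of~$\cro$.

\subsection*{Diagrams made of simple arcs}
For $k\ge2$, a \emph{$k$-arc diagram} is a knot diagram together with $k$ points, called \emph{junctions}, that are not crossings and that cut the curve into $k$ arcs without self-intersections. Adding junctions shows that $\cro_{k+1}\le\cro_k$. A $2$-arc diagram is called \emph{semi-meander}. It is called \emph{meander} if both junctions lie on the boundary of its convex hull. The least number of crossings in a meander diagram of~$K$ lies between $\cro_2(K)$ and $4\cro_2(K)$ (see~\cite{Owa18a,Bel23}). The \emph{tree-width} of a diagram is that of its underlying $4$-valent graph.

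\begin{thm}\label{th:alt}
There are hyperbolic alternating knots $K_n$, $n\ge2$, and a constant~$C$ such that $\cro(K_n)=42n+1$ and
\[
\frac{n^2}{18432}<\cro_3(K_n)\le\cro_2(K_n)\le Cn^2 .
\]
Every $3$-arc diagram of~$K_n$ has tree-width greater than $n/48-1$, although the knots~$K_n$ have minimal diagrams of bounded tree-width.
\end{thm}

\begin{thm}\label{th:sat}
Let $J_n$ be the connected sum of $n$ figure-eight knots, and let $p\ge2$.
\begin{enumerate}
\item If $K$ is any satellite knot with companion~$J_n$ and winding number~$p$, then
\[
\cro_k(K)>\frac{n^2}{18432}\qquad\text{for all } k<2p .
\]
\item If $K$ is the $(p,1)$-cable of~$J_n$, then $\cro_{2p}(K)\le4p^2n+p-1$. For fixed~$p$, we have $\cro_{2p-1}(K)=\Theta(n^2)$.
\end{enumerate}
\end{thm}

The proof starts from the planar separator theorem: a diagram with $N$ crossings can be split evenly by spheres meeting the knot in $O(\sqrt N)$ points. Separators were applied to knot diagrams by M.~Lackenby~\cite{Lac10}, and spheres arising in this way are used in~\cite{dMPSS19,LdM23} to bound the tree-width of all diagrams of a knot. Our knots have diagrams of bounded tree-width, so the obstruction must use the simple arcs. If all arcs but one are erased, the regions between the spheres have fundamental groups of small total rank, and this remains true when the spheres are compressed. We use knots for which an even splitting forces this rank to be large.

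In Section~\ref{sec:general}, we prove a general lower bound, Theorem~\ref{th:general}. Section~\ref{sec:sat} applies it to satellites, which are the simpler case, and Section~\ref{sec:alt} to alternating knots. Section~\ref{sec:remarks} contains remarks and open questions.

\section{A general lower bound}
\label{sec:general}

We work in the piecewise linear category, with oriented knots in $S^3=\R^3\cup\{\infty\}$. The rank of a group is the least number of its generators.

\subsection*{Twisted cohomology}
Let $\F$ be a field of characteristic other than~$2$. A \emph{character} of a connected space~$Y$ is a homomorphism $\chi\colon\pi_1(Y)\to\F^*$. The space $H^1(Y;\chi)$ consists of the \emph{cocycles}, that is, the maps $f\colon\pi_1(Y)\to\F$ with $f(gh)=f(g)+\chi(g)f(h)$, modulo the \emph{coboundaries} $f(g)=(\chi(g)-1)\lambda$, $\lambda\in\F$. A cocycle is determined by its values on generators, so
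\begin{equation}\label{eq:rank}
\dim H^1(Y;\chi)\le\rk\pi_1(Y).
\end{equation}
For a knot~$K$ and $t\in\F^*$, we write $\chi_t$ for the character $\ell\mapsto t^{\lk(\ell,K)}$ of $S^3\setminus K$. Cocycles for $\chi_{-1}$ are Fox colorings, and the coboundaries are the constant colorings.

We call a compact connected $3$-manifold~$W$ \emph{active} for a character~$\chi$ if some nonzero class in $H^1(W;\chi)$ vanishes on~$\dd W$. Suppose that $W_1,\dots,W_m$ are disjoint submanifolds in the interior of a $3$-manifold~$Y$ and are active for the restrictions of a character~$\chi$ of~$Y$. The Mayer--Vietoris sequence gives classes $u_j\in H^1(Y;\chi)$ such that $u_j$ is nonzero on~$W_j$ and vanishes on $Y\setminus\Int W_j$. These classes are linearly independent. Hence
\begin{equation}\label{eq:active}
\dim H^1(Y;\chi)\ge m .
\end{equation}

\subsection*{Sphere systems and blocks}
A \emph{sphere system} for~$K$ is a nonempty finite union~$F$ of disjoint $2$-spheres, each of which is transverse to~$K$ and meets~$K$. The points of $F\cap K$ are its \emph{punctures}. The closures of the components of $S^3\setminus F$ are its \emph{regions}. The regions are the vertices of a tree whose edges are the spheres.

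A \emph{compressing disk} is a disk $\Delta\subset S^3\setminus K$ with $\Delta\cap F=\dd\Delta$ such that both sides of $\dd\Delta$ in its sphere contain punctures. Surgery along~$\Delta$, or \emph{compression}, replaces one sphere with two and keeps the punctures. It cuts one region in two and attaches a $2$-handle to a neighboring region. Each sphere has at least two punctures. Therefore, a system with $q$ punctures becomes \emph{incompressible}, meaning that it has no compressing disk, after at most $q/2$ compressions. By the loop theorem, each component of $F\setminus K$ is then $\pi_1$-injective in $S^3\setminus K$.

Let $X$ be a ball bounded by a sphere of a system. The components of $K\cap X$ are the \emph{strands} of~$X$. For a strand~$s$ and a loop $\ell\subset X\setminus s$, we define $\lk(\ell,s)$ by closing $s$ up outside~$X$. Linking numbers with the strands are coordinates on $H_1(X\setminus K)$.

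\begin{defn}
Let $W_1,\dots,W_n$ be disjoint compact connected $3$-dimensional submanifolds of $S^3\setminus K$, called \emph{blocks}. They form a \emph{$p$-admissible family} if the following conditions hold for some field~$\F$ as above and some $t\in\F^*\setminus\{1\}$.
\begin{itemize}
\item[(A1)] Each block is active for $\chi_t$ and for each of its nontrivial characters with values in $\{\pm1\}$.
\item[(A2)] For each incompressible sphere system with $q$ punctures, some isotopy of the pair $(S^3,K)$ moves at least $n-q$ blocks off the system.
\item[(A3)] If an incompressible sphere misses $W_i\cup W_j$ and bounds a ball~$X$ containing $W_i$ but not~$W_j$, then at least $p$ strands of~$X$ have odd linking number with some loop in~$W_i$. The loop may depend on the strand.
\end{itemize}
\end{defn}

\begin{thm}\label{th:general}
Suppose that $K$ has a $p$-admissible family of $n\ge1$ blocks and that $k<2p$. Then each $k$-arc diagram of~$K$ has more than $n^2/18432$ crossings and tree-width greater than $n/48-1$.
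\end{thm}

The rest of this section is the proof. Fix a $k$-arc diagram~$D$ of~$K$, and place $K$ over~$D$ in the layer $\R^2\times(-1,1)$. The junctions cut $K$ into $k$ arcs with injective projections, which we call the \emph{principal arcs}. Let $u_1,\dots,u_n\in H^1(S^3\setminus K;\chi_t)$ be the classes associated with the blocks as above, and let $U$ be their span.

Consider finitely many disjoint circles in~$\R^2$ that are transverse to~$D$, avoid the crossings and junctions, and each meet~$D$. If such a circle bounds a disk~$d$, we assign to it the sphere $\dd(d\times[-h_d,h_d])$. Here $h_d>1$, and $h_d<h_{d'}$ whenever $d\subsetneq d'$. We call the resulting sphere system \emph{vertical}. Each of its regions~$R$ corresponds to a region $Q=R\cap(\R^2\times\{0\})$ cut out by the circles.

\begin{lem}\label{lem:rank}
Let $F$ be obtained by compressions from a vertical system with $q$ punctures. Then
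\[
\sum_{a}\sum_{R}\rk\pi_1(R\setminus a)\le q,
\]
where $a$ ranges over the principal arcs and $R$ over the regions of~$F$.
\end{lem}

\begin{proof}
Fix~$a$, and suppose first that $F$ is vertical. Since $a$ projects injectively, a vertical isotopy preserving~$F$ moves $a$ into the plane $\R^2\times\{0\}$. This plane cuts $R\setminus a$ into two simply connected halves that meet along $Q\setminus a$. Thus $\pi_1(R\setminus a)$ is free, and its rank is one less than the number of components of $Q\setminus a$. This is at most the number of arcs of $a\cap Q$ with both ends on~$\dd Q$. The sum over all~$R$ is therefore at most $|a\cap F|$, and summing over~$a$ gives at most~$q$.

A compressing disk misses~$a$. In the region that it cuts, it splits $\pi_1(R\setminus a)$ as a free product, and the ranks of the factors add up by Grushko's theorem. In the region that receives the $2$-handle, the group is replaced with a quotient. So a compression does not increase the sum.
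\end{proof}

The next lemma is the main step. It says that almost all of~$U$ is carried by a single region.

\begin{lem}\label{lem:conc}
Let $F_0$ be a vertical system with $q$ punctures. There are a region~$B$ of~$F_0$ and a subspace $U'\subset U$ of codimension at most $7q/2$ such that each class in~$U'$ vanishes on $B'\setminus K$ for every region $B'\ne B$ of~$F_0$.
\end{lem}

\begin{proof}
We may assume that $n>7q/2$, since otherwise $U'=0$ will do. Compress $F_0$ to an incompressible system~$F$. By~(A2), we can move the blocks so that at least $n-q$ of them miss~$F$. We call these blocks \emph{intact}. The isotopy affects neither (A1) and (A3) nor the vanishing of~$u_j$ outside $\Int W_j$.

\emph{Step 1: choosing a region of~$F$.}
The closure of the complement of a region consists of disjoint balls, which we call the \emph{branches} at that region. Since the regions form a tree, there is a region~$R_0$ each of whose branches contains at most $k/2$ junctions. Consider the smallest subtree that includes all regions containing intact blocks, and let $R$ be its vertex nearest to~$R_0$.

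Let $X$ be a branch at~$R$ that contains an intact block. By the choice of~$R$, the ball~$X$ does not contain~$R_0$. So it lies in a branch at~$R_0$ and contains at most $k/2<p$ junctions. Also, some intact block lies outside~$X$, because $R$ belongs to the subtree. Now (A3) gives the following property.
\begin{itemize}
\item[$(*)$] Each intact block in a branch~$X$ at~$R$ contains a loop that has odd linking number with a strand of~$X$ free of junctions.
\end{itemize}

\emph{Step 2: few intact blocks lie outside~$R$.}
Let $m$ be their number. To each junction-free strand~$s$ of each branch at~$R$, assign a sign $\varepsilon_s=\pm1$ independently and uniformly at random. Each such strand lies in one principal arc. For a branch~$X$ and a principal arc~$a$, define a character of $X\setminus a$ by
\[
\chi_{X,a}(\ell)=\prod_{s}\varepsilon_s^{\lk(\ell,s)},
\]
where $s$ ranges over the junction-free strands of~$X$ contained in~$a$. By~$(*)$, for each intact block in~$X$ there is an arc~$a$ such that $\chi_{X,a}$ is nontrivial on this block with probability at least~$1/2$. Fix signs for which at least $m/2$ intact blocks outside~$R$ receive a nontrivial character. By (A1), \eqref{eq:active}, and~\eqref{eq:rank},
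\[
\frac m2\le\sum_{X,a}\dim H^1(X\setminus a;\chi_{X,a})\le\sum_{X,a}\rk\pi_1(X\setminus a).
\]
The space $X\setminus a$ is glued from the spaces $R'\setminus a$, where $R'$ ranges over the regions in~$X$. The gluing follows a tree, and the gluing surfaces are connected. Hence $\pi_1(X\setminus a)$ is generated by the images of the groups $\pi_1(R'\setminus a)$. The branches are disjoint, so Lemma~\ref{lem:rank} bounds the last sum by~$q$. Thus $m\le2q$, and $R$ contains at least $n-3q$ blocks.

\emph{Step 3: undoing the compressions.}
The classes~$u_j$ of the blocks in~$R$ span a subspace of~$U$ of codimension at most~$3q$. They vanish on $R'\setminus K$ for every region $R'\ne R$ of~$F$. We undo the compressions one at a time, keeping a distinguished region and a subspace that vanishes on all other regions, with $K$ removed.

At each step, one region loses a $2$-handle, which preserves vanishing on it. Two other regions $R'$ and $R''$ are joined along a disk into a region~$R'''$. If one of them was distinguished, we make $R'''$ distinguished. Otherwise we use the Mayer--Vietoris sequence: the kernel of
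\[
H^1(R'''\setminus K;\chi_t)\to H^1(R'\setminus K;\chi_t)\oplus H^1(R''\setminus K;\chi_t)
\]
has dimension at most~$1$. So one more linear condition ensures vanishing on $R'''\setminus K$. There are at most $q/2$ steps, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:marked}
There is a set~$M$ of $n+1$ crossings of~$D$ with the following property. If $S$ is a set of crossings such that each component of the graph $D-S$ contains at most two thirds of~$M$, then $|S|>n/48$.
\end{lem}

\begin{proof}
Take a base point in the plane $\R^2\times\{1\}$. For a crossing~$x$, let $g_x$ be the Wirtinger generator of the arc that leaves~$x$ after passing under it. The elements~$g_x$ generate $\pi_1(S^3\setminus K)$. Let $\widehat U$ be the space of cocycles representing classes in~$U$. Since $t\ne1$, we have $\dim\widehat U=n+1$. The linear functionals $f\mapsto f(g_x)$ span the dual of~$\widehat U$. We choose a set~$M$ of $n+1$ crossings whose functionals form a basis.

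Let $S$ be as in the statement. It is nonempty because $D$ is connected, and we may assume that it does not contain all crossings. Take a thin regular neighborhood of the subgraph induced on the crossings outside~$S$. Discard those of its boundary circles that miss~$D$; each of them bounds a disk in $\R^2\cup\{\infty\}$ disjoint from~$D$. The remaining circles define a vertical system with $q\le4|S|$ punctures and at most $q/2+1$ regions. The crossings in any one region either belong to a single component of $D-S$ or all belong to~$S$.

Let $B$ and $U'$ be given by Lemma~\ref{lem:conc}, and let $\widehat U'$ be the preimage of~$U'$ in~$\widehat U$. Consider a region $B'\ne B$ with plane region~$Q'$. The plane $\R^2\times\{1\}$ is simply connected and misses~$K$, and $Q'\times\{1\}$ is a connected subset of~$B'$. So the elements~$g_x$ with $x\in Q'$ all lie in the image of $\pi_1(B'\setminus K)$, transported to the base point along a path in this plane. Each $f\in\widehat U'$ is a coboundary on this image. Therefore $f(g_x)$ takes the same value for all $x\in Q'$.

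Let $Q$ be the plane region of~$B$. We have shown that a cocycle in~$\widehat U'$ is determined by its values at the crossings of $M\cap Q$ and by at most $q/2$ further values. Hence $n+1-7q/2\le|M\cap Q|+q/2$, which gives
\[
n+1-16|S|\le|M\cap Q|\le\max\bigl\{\tfrac23(n+1),\,|S|\bigr\}.
\]
In either case, $|S|\ge(n+1)/48$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
The Lipton--Tarjan theorem~\cite{LT79} states that a planar graph with $N$ vertices and nonnegative vertex weights has a set of at most $\sqrt{8N}$ vertices whose removal leaves no component with more than two thirds of the total weight. We give weight~$1$ to the crossings in~$M$ and weight~$0$ to the others. Lemma~\ref{lem:marked} yields $\sqrt{8N}>n/48$, that is, $N>n^2/18432$.

In a graph of tree-width~$\tau$, for each vertex set~$M$ there is a set of at most $\tau+1$ vertices whose removal leaves no component containing more than half of~$M$ (see~\cite{RS86}). Lemma~\ref{lem:marked} yields $\tau+1>n/48$.
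\end{proof}

\section{Proof of Theorem~\ref{th:sat}}
\label{sec:sat}

Let $V$ be a solid torus with core~$J_n$ that contains~$K$ with winding number~$p$. The exterior of~$V$ contains disjoint copies $W_1,\dots,W_n$ of the figure-eight knot exterior, one for each summand. Their meridians $\eta_1,\dots,\eta_n$ are isotopic to the meridian of~$V$, and any two of them cobound an embedded annulus outside~$V$. In particular, $\lk(\eta_j,K)=\pm p$. We show that $W_1,\dots,W_n$ form a $p$-admissible family. Part~(1) then follows from Theorem~\ref{th:general}.

\subsection*{Condition (A1)}
Let $\F$ be the algebraic closure of $\Z/5$, and choose $t$ with $t^p=-1$. The only nontrivial character of~$W_j$ with values in $\{\pm1\}$ is given by $\eta_j\mapsto-1$, and it is the restriction of~$\chi_t$. For this character, $H^1(W_j)\ne0$, because the figure-eight knot has a nonconstant Fox $5$-coloring. Also $H^1(\dd W_j)=0$, as for every nontrivial character of a torus. So $W_j$ is active.

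\subsection*{Condition (A2)}
The torus $\dd W_j$ is incompressible in $S^3\setminus K$. Indeed, it is incompressible in~$W_j$. A compressing disk on the other side would be bounded by~$\eta_j$, which links~$K$.

Let $F$ be an incompressible system with $q$ punctures. Isotope the blocks in $S^3\setminus K$ so that their boundaries meet~$F$ transversely in the least possible number of curves. Since $S^3\setminus K$ is irreducible, all these curves are essential in the tori and in $F\setminus K$. They cut $F\setminus K$ into $\pi_1$-injective pieces of nonpositive Euler characteristic. The figure-eight knot exterior is hyperbolic, so an annular piece in~$W_j$ would be parallel into $\dd W_j$, and pushing the torus across it would reduce the number of curves. Thus each block that meets~$F$ contains a piece of negative Euler characteristic. The Euler characteristic of $F\setminus K$ is greater than~$-q$, so fewer than $q$ blocks meet~$F$.

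\subsection*{Condition (A3)}
Let $X$, $W_i$, and $W_j$ be as in~(A3). Let $A\subset S^3\setminus K$ be an annulus between $\eta_i$ and~$\eta_j$ that is transverse to~$\dd X$. A curve of $A\cap\dd X$ that bounds a disk in~$A$ is null-homotopic in $S^3\setminus K$. By incompressibility, it is null-homotopic in $\dd X\setminus K$.

The component of $A\cap X$ containing~$\eta_i$ does not contain~$\eta_j$. So its boundary consists of $\eta_i$, some null-homotopic curves, and exactly one core curve~$\mu$ of~$A$. It follows that $\eta_i$ is homologous in $X\setminus K$ to the simple closed curve $\mu\subset\dd X$, suitably oriented.

The linking number of~$\mu$ with a strand is $\pm1$ if $\mu$ separates the ends of the strand, and is~$0$ otherwise. The sum of these numbers is $\lk(\eta_i,K)=\pm p$. Hence at least $p$ strands have odd linking number with~$\eta_i$. This proves part~(1).

\subsection*{Cables}
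The standard diagram of the figure-eight knot is semi-meander and has writhe zero. A connected sum of two semi-meander diagrams taken at junctions is again semi-meander. So $J_n$ has a semi-meander diagram with $4n$ crossings and writhe zero. Replace this diagram with $p$ parallel copies, and insert the braid $\sigma_1\cdots\sigma_{p-1}$ just after the copies of one junction. We obtain a $2p$-arc diagram of the $(p,1)$-cable with $N=4p^2n+p-1$ crossings.

The bound $\cro_{2p-1}(K)=O(n^2)$ follows from~\eqref{eq:bel}. It can also be seen directly by the move used in~\cite{Oza07,AST11}. Take two consecutive arcs $a$ and~$b$. Push the crossings of $b$ with~$a$ along~$a$ and over the endpoint of~$a$ not shared with~$b$, beginning with the nearest one. There are at most $N$ pushes, each adds at most $2N$ crossings, and afterwards $a\cup b$ is simple. Together with part~(1), this proves part~(2).\qed

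\section{Proof of Theorem~\ref{th:alt}}
\label{sec:alt}

\subsection*{The knots}
We use Conway's notation for $2$-string tangles. The tangle $[m]$ is a horizontal row of $m$ half-twists, and $[1/m]$ is a vertical column of $m$ half-twists. The sum $A+B$ places $A$ to the left of~$B$, and the product $A*B$ places $A$ above~$B$. Put
\[
P=[3]*[2],\qquad P'=[2]*[3],\qquad T=3P+3P'+4\,[1/3],
\]
where multiples denote repeated sums. In each of these three tangles, one strand joins the two upper ends and the other joins the two lower ends. The upper strand of~$P$ and the lower strand of~$P'$ are trefoil arcs. All crossings outside the twists~$[3]$ involve both strands. So each strand of~$T$, taken alone, is a sum of three trefoil arcs.

Let $K_n$ be the numerator closure of $nT+[1]$. It is a knot that runs through the row of $n$ copies of~$T$ twice, both times from left to right. This diagram is alternating and has $42n+1$ crossings. It is a cyclic chain of pieces of bounded size, with two edges between neighboring pieces, so its tree-width is bounded.

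One of its checkerboard graphs has two vertices joined in parallel by paths, some of whose edges are multiple. This graph is loopless and $2$-connected, it has more than two vertices, and it is not a cycle. So the diagram is reduced and prime, and it is not the standard diagram of a $(2,m)$-torus knot. The knot of such an alternating diagram is prime and hyperbolic~\cite{Men84}, and the diagram is minimal~\cite{Mur87}.

Write $K=K_n$. Let $Z_1,\dots,Z_n$ be disjoint balls containing the copies of~$T$. Let $\nu$ be a thin closed tubular neighborhood of~$K$, and put $W_j=Z_j\setminus\Int\nu$. We show that these blocks form a $2$-admissible family for $\F=\Z/3$ and $t=-1$. The lower bounds in Theorem~\ref{th:alt} then follow from Theorem~\ref{th:general}.

\subsection*{Condition (A1)}
The group $H_1(W_j)$ is generated by the meridians of the two strands. So $W_j$ has three nontrivial characters~$\chi$ with values in $\{\pm1\}$, and one of them is the restriction of~$\chi_{-1}$. Each of them is nontrivial on the genus two surface $\dd W_j$. An Euler characteristic count gives $\dim H^1(\dd W_j;\chi)=2$. It therefore suffices to show that $\dim H^1(W_j;\chi)\ge3$.

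Suppose that $\chi$ is $-1$ on exactly one meridian. Then it factors through the group of the corresponding strand, which is the group of a sum of three trefoils. The twisted $H^1$ of this group has dimension~$3$, and it injects into $H^1(W_j;\chi)$.

Suppose that $\chi=\chi_{-1}$. For any $x,y\in\Z/3$, the tangle $[1/3]$ has a Fox coloring in which both left ends have color~$x$ and both right ends have color~$y$. We color the four summands $[1/3]$ with the pairs $(x_0,x_1)$, $(x_1,x_2)$, $(x_2,x_3)$, $(x_3,x_0)$, and everything else with~$x_0$. Modulo constant colorings, this gives a space of dimension~$3$, which proves~(A1).

Colorings of this kind underlie the persistent tangles of~\cite{Kre99}. They are constant on the ends of~$T$ and so extend to all of~$K$. Consequently,
\begin{equation}\label{eq:three}
\dim H^1(Y\setminus K;\chi_{-1})\ge3
\end{equation}
for every connected submanifold~$Y$ of~$S^3$ that contains some~$Z_j$.

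\subsection*{Condition (A2)}
We begin with two observations.

First, suppose that a ball meets~$K$ in a single arc and misses $\Int Z_j$ for some~$j$. Then the arc is unknotted. Indeed, the arc in the complementary ball is knotted by \eqref{eq:three} and~\eqref{eq:rank}, and $K$ is prime.

Second, each sphere $\dd Z_j$ is incompressible. A compressing disk would cut one of its two sides into two balls with one strand each. These strands would be unknotted by the first observation, since $n\ge2$. The complement of~$K$ in that side would then have a free fundamental group of rank~$2$, contrary to \eqref{eq:three} and~\eqref{eq:rank}.

Now let $F$ be an incompressible system with $q$ punctures. By an isotopy of the pair $(S^3,K)$, we arrange that no puncture lies in any~$Z_j$. By a further isotopy supported in $S^3\setminus K$, we minimize the number of curves in $F\cap\bigcup_j\dd Z_j$. These curves are essential in both punctured surfaces. The Euler characteristic count of Section~\ref{sec:sat} shows that, for all but fewer than $q$ indices~$j$, every component of $F\cap Z_j$ is an annulus. Fix such an index~$j$ and such an annulus~$A$.

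The two curves of~$\dd A$ cut $\dd Z_j$ into two disks $\Delta,\Delta'$ and an annulus~$A_0$. Both disks meet~$K$. The numbers $|\Delta\cap K|$ and $|\Delta'\cap K|$ have the same parity, because the two curves are homologous in $S^3\setminus K$. So either $A_0$ misses~$K$, or each disk meets~$K$ exactly once.

Suppose that $A_0$ misses~$K$. Then the torus $A\cup A_0$ bounds a submanifold $Y\subset Z_j$ disjoint from~$K$. The closure of $S^3\setminus Y$ is a solid torus with meridian disk~$\Delta$. If $Y$ is the exterior of a trivial knot, then $A$ is parallel to~$A_0$ through~$Y$, which contradicts minimality. Otherwise $\dd Y$ is incompressible in~$Y$. It is also incompressible on the other side, because $\dd\Delta$ is not null-homotopic in $S^3\setminus K$. Since $K$ is hyperbolic, the solid torus is then a regular neighborhood of~$K$, so its complement of~$K$ has zero twisted~$H^1$. But it contains the other balls~$Z_i$, which contradicts~\eqref{eq:three}.

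Thus each of $\Delta$ and $\Delta'$ meets~$K$ once. The sphere $A\cup\Delta\cup\Delta'$ bounds a ball in~$Z_j$ that meets~$K$ in one strand of~$Z_j$. By the first observation, this ball is a regular neighborhood of the strand. The balls arising from different annuli in $F\cap Z_j$ are nested if they belong to the same strand and are disjoint otherwise. By the uniqueness of regular neighborhoods, an isotopy of $(S^3,K)$ supported near~$Z_j$ enlarges $\nu\cap Z_j$ so that it engulfs all of them. This moves $W_j$ off~$F$ and proves~(A2).

\subsection*{Condition (A3)}
Let $X$, $W_i$, and $W_j$ be as in~(A3), with $\dd X$ transverse to~$\dd\nu$. The sphere $\dd X$ misses a meridian of~$\nu$ lying in~$W_i$. So each curve of $\dd X\cap\dd\nu$ is a meridian or bounds a disk in~$\dd\nu$. We remove the curves of the second kind by the usual innermost disk isotopies. The balls across which we push miss~$K$, and their boundaries miss $W_i\cup W_j$. They contain neither block, since a block contains meridians of~$K$. Hence the isotopies are supported away from $K\cup W_i\cup W_j$.

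Let $X_0$ be the component of $X\setminus\Int\nu$ that contains~$W_i$. Its frontier in~$X$ consists of meridional annuli of~$\dd\nu$. Each of these annuli~$A$ is properly embedded in the ball~$X$, so it separates~$X$. Thus $X$ is the union of~$X_0$ and disjoint pieces~$Y_A$ with $Y_A\cap X_0=A$.

Every homomorphism $\varphi\colon H_1(X_0)\to\Z/2$ extends to $H_1(X\setminus K)$. Indeed, on $Y_A\setminus K$ we take $\lk(\cdot,K)$ multiplied by the value of~$\varphi$ on the core of~$A$. This agrees with~$\varphi$ on~$A$, so the Mayer--Vietoris sequence gives an extension.

Let $\mu_1,\mu_2\subset W_i\cap\dd\nu$ be meridians of the two strands of~$Z_i$. Form a loop~$\gamma$ as follows. It starts on $W_j\cap\dd\nu$ near one strand of~$Z_j$, runs inside~$\nu$ along~$K$ to the other strand of~$Z_j$, returns to $W_j\cap\dd\nu$, and closes up in~$W_j$. This loop misses~$X_0$. It passes through~$Z_i$ exactly once, because $K$ visits the balls in the order $Z_1,\dots,Z_n,Z_1,\dots,Z_n$. So $\varphi=\lk(\cdot,\gamma)\bmod2$ takes different values on $\mu_1$ and~$\mu_2$.

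It follows that $\mu_1$ and $\mu_2$ are distinct in $H_1(X\setminus K;\Z/2)$. Both are nonzero, since they link~$K$ once. Two distinct nonzero vectors over $\Z/2$ cannot be supported on a single coordinate. Therefore at least two strands of~$X$ have odd linking number with $\mu_1$ or~$\mu_2$. This proves~(A3) with $p=2$.

\subsection*{The upper bound}
Draw the diagram of~$K_n$ with $O(n)$ line segments. Cut it at the midpoints of the two closing arcs into arcs $\alpha$ and~$\beta$, each of which runs through the row once. The self-crossings of~$\alpha$ come in triples, one triple in each summand $P$ or~$P'$ in which $\alpha$ is the knotted strand. The arc~$\alpha$ visits all three crossings of a triple before it returns to any of them.

For each such summand, let $o$ be the point where $\alpha$ enters it. Choose a closed polygon with a bounded number of sides that meets~$\alpha$ only at~$o$ and surrounds the part of~$\alpha$ preceding~$o$. These polygons can be taken pairwise disjoint.

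Consider the crossings of the triple in the order of their first visits. At each crossing, take the short subarc of~$\alpha$ that makes the second visit, and replace it with the following detour. The detour runs back to~$o$ alongside the part of~$\alpha$ leading to the first visit, goes around the polygon, and returns on the other side of~$\alpha$. It passes over everything if the short subarc was an overpass, and under everything otherwise. So the knot type is preserved. Each detour of a triple is drawn inside the previous ones. The detours then meet neither each other nor the rest of~$\alpha$, and each has a bounded number of segments.

Now $\alpha$ is simple and has $O(n)$ segments, while the projection of~$\beta$ is unchanged. We treat $\beta$ in the same way. The result is a semi-meander diagram whose two arcs have $O(n)$ segments each, so it has $O(n^2)$ crossings.\qed

\section{Remarks and comments}
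\label{sec:remarks}

\subsection{Meander diagrams, potholders, and spatial graphs}
By the comparison recalled in the introduction, the smallest meander diagram of~$K_n$ also has $\Theta(n^2)$ crossings. The lower bounds apply to every subclass of semi-meander diagrams, including potholder diagrams. They also apply to the theorem of Belousov and Malyutin~\cite{BM20} on spatial graphs. If a spatial graph contains~$K_n$ as a cycle with two or three edges, then each of its diagrams with simple edges has more than $n^2/18432$ crossings.

\subsection{The role of the winding number}
The knot $J_n$ itself has a semi-meander diagram with $4n$ crossings. In this case a ball as in~(A3) may have a single strand, and a junction on that strand hides all the blocks in the ball from the argument of Lemma~\ref{lem:conc}. Winding number~$p$ forces $p$ relevant strands on each side of the sphere, so $2p$ junctions are needed to hide the blocks. Theorem~\ref{th:sat}(2) shows that for cables this many junctions suffice.

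\subsection{Beyond the quadratic bound}
An admissible family for~$K$ has fewer than $\cro(K)$ blocks, because $\dim\widehat U=n+1$ is at most the number of Wirtinger generators of any diagram. So Theorem~\ref{th:general} cannot give more than a quadratic bound. It remains open whether $\cro_2$ is bounded by a polynomial in~$\cro$. The $(p,1)$-cables of~$J_n$ are natural test cases. If their semi-meander crossing numbers were at least $n^{d(p)}$ for large~$n$, with $d(p)\to\infty$, then no polynomial bound would exist.

\end{document}
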